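# HOW FAR 'UP' CAN A SPINNING BLACK HOLE GO?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the final spin of a Kerr–Newman black hole that radiates neutral massless scalars. Spin is measured by $\chi=a/\sqrt{M^2-Q^2}$, the ratio of $a$ to its largest allowed value. For $Q=0$ we prove that $\chi$ tends to a limit strictly between $0$ and $1$, a fact previously known only numerically ($\chi\approx0.555$). We then show that this end state is destroyed by any conserved charge, however small. Every rotating charged hole is driven to $\chi=1$, according to the law $1-\chi\simeq(a/M)^2/\sqrt{42}$. Under a weak low-frequency condition on the higher spin fields, one scalar is enough for $\chi\to1$, whereas the uncharged hole needs 32 to keep any spin.

## 1 Introduction

Hawking emission is usually expected to remove the spin of a black hole long before its mass. Page [1] confirmed this for fields of nonzero spin, and noted that scalars might be an exception because they can be emitted with $\ell=0$. Chambers, Hiscock and Taylor [2,3] found numerically that scalar emission drives a Kerr hole to $a_*\equiv a/M\approx0.555$. They also found that $a_*\to0$ in the presence of photons, gravitons and three neutrinos, unless there are at least 32 scalars. The effect has since been studied numerically in five dimensions [4] and in theories with many axions [5].

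To our knowledge it has never been established analytically. The familiar rigorous estimates of greybody factors [6] are lower bounds. A proof of spin-up also needs upper bounds, and control of the derivative with respect to $a$.

Charged holes are expected to shed their spin and then approach extremality [7]. For holes that are already cold and slowly rotating, Luo and Pando Zayas [8] found a late-time balance between s-wave cooling and superradiant heating, and computed it with quantum corrections. That mechanism reappears below. What we add is that it attracts all rotating initial data, together with its semiclassical constants.

Here we treat the whole Kerr–Newman family. Let a hole of fixed charge $Q$ radiate $n\ge1$ neutral massless scalars, starting from any $0<\chi<1$. We show the following.

**(i)** If $Q=0$, the hole evaporates in finite time, and $\chi=a_*$ tends monotonically to a limit in a fixed interval $[a_1,a_2]\subset(0,1)$.

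**(ii)** If $Q\neq0$, then $M\to|Q|$ and $\chi\to1$ as $t\to\infty$, with

$$a_*\simeq\left(\frac{105\pi|Q|^3}{nt}\right)^{1/6},\qquad 1-\chi\simeq\frac{a_*^2}{\sqrt{42}}.\tag{1}$$

**(iii)** The limit $\chi\to1$ persists when other neutral fields are added, provided they obey the condition stated in Sec. 2.7.

In (ii) the angular momentum does tend to zero, but it becomes as large as the remaining mass allows. In (i) we do not prove that the limit is unique, and its value $0.555$ remains a numerical result.

## 2 Results

### 2.1 The loss rates

Set $G=c=\hbar=1$ and $J=aM>0$, and define

$$\delta=\sqrt{M^2-Q^2-a^2},\qquad r_+=M+\delta,\qquad \kappa=2\pi T=\frac{\delta}{r_+^2+a^2},\qquad \Omega=\frac{a}{r_+^2+a^2}.$$

The number $n$ only rescales time, so we take $n=1$. With $k=\omega-m\Omega$, the semiclassical evolution is

$$\frac{d}{dt}\binom{M}{J}=-\sum_{\ell,m}\int_0^\infty\frac{d\omega}{2\pi}\binom{\omega}{m}N,\qquad N=\frac{\Gamma_{\ell m}(\omega)}{e^{k/T}-1}>0.\tag{2}$$

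Here $\Gamma_{\ell m}$ is the absorption probability for the radial equation

$$\Delta(\Delta R')'+\big\{[(r^2+a^2)\omega-am]^2-\lambda\Delta\big\}R=0,\tag{3}$$

where $\Delta=(r-M)^2-\delta^2$, $\lambda=L-2am\omega+O(a^2)$ and $L=\ell(\ell+1)$.

We use two standard facts about (2) without rederiving them.

**(A)** For $\chi<1$ the sums are smooth in $(M,J)$ and may be differentiated term by term. For $k\neq0$, each $\Gamma_{\ell m}$ is nonzero and continuous up to $\chi=1$. The centrifugal barrier makes it exponentially small in $\ell$, uniformly in $\chi$, once $\ell$ exceeds a fixed multiple of $1+|m|+M\omega$.

**(B)** To leading order in $M\omega\ll1$, with $A$ the horizon area [9],

$$\Gamma_{\ell m}=\left[\frac{\ell!^2}{(2\ell)!\,(2\ell+1)!!}\right]^2\frac{2k}{\kappa}\left(\frac{A\kappa\omega}{2\pi}\right)^{2\ell+1}\prod_{j=1}^{\ell}\left(1+\frac{k^2}{j^2\kappa^2}\right).\tag{4}$$

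This gives the leading behavior of (2) when $M\kappa$ and $M\Omega$ are small. It is not used in the proof of (i).

For $Q=0$, Page's scale invariant functions are $f=-M^2\dot M$, $g=-M\dot J/a_*$ and $h=g/f-2$, so that

$$\frac{d\ln a_*}{d\ln M}=h(a_*).\tag{5}$$

Our first aim is to prove $h(0)<0$.

### 2.2 An exact expression for the flux

Put $Q=0$ and $2M=1$, and write $x=\omega$. Up to errors of order $a^2$, we have $\Delta=r(r-1)$, $T=1/4\pi$ and $k=x-am$, and (3) becomes

$$\Delta(\Delta R')'+[x^2r^4+(k^2-x^2)r-L\Delta]R=0.\tag{6}$$

Let $N_\ell(x,k)$ be the corresponding value of $N$. Since $a=a_*/2$ and $\sum_m m^2=(2\ell+1)L/3$,

$$8\pi[g(0)-2f(0)]=\sum_\ell S_\ell,\qquad S_\ell=(2\ell+1)\int_0^\infty\left[-\frac L3\,\partial_kN_\ell-2xN_\ell\right]_{k=x}dx.\tag{7}$$

We replace the scattering problem by a real problem at negative radius, $r=-s$. Continuation in $r$ is the basis of the monodromy methods of Ref. [10]; here we apply it to the conserved flux. For $s>0$ we have $\Delta=s(s+1)$, and (6) reads

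$$-(\Delta\phi')'+U\phi=0,\qquad U=L-\frac{x^2s^3+x^2-k^2}{s+1}.\tag{8}$$

Let $\phi$ be the regular solution with $\phi(0)=1$. Define $B>0$ by its large-$s$ form, $\phi\simeq B\sin(xs-x\ln s+\text{const})/(xs)$, and put $b_\ell=\pi B^2/x$. We claim that

$$\frac1{N_\ell}=e^{4\pi k}+e^{2\pi(k-x)}(b_\ell-1).\tag{9}$$

To see this, take the solution $R\simeq e^{ixr}r^{ix-1}$ of (6) and continue it through the upper half plane. This asymptotic form holds for $0\le\arg r\le\pi$. The flux $F={\rm Im}(\Delta\bar R\,dR/dr)$ is constant on each real interval between singular points.

Near $r=1$ write $R\simeq\alpha_+(r-1)^{ik}+\alpha_-(r-1)^{-ik}$. For $r>1$ we have $F=x=k(|\alpha_+|^2-|\alpha_-|^2)$ and $\Gamma=x/(k|\alpha_+|^2)$. For $0<r<1$, therefore,

$$F=k\left(|\alpha_+|^2e^{-2\pi k}-|\alpha_-|^2e^{2\pi k}\right)=xe^{2\pi k}-\frac{2x}{\Gamma}\sinh2\pi k .$$

Near $r=0$ write $R\simeq\eta_0+\eta\ln r$. Passing to $r<0$ replaces $\eta_0$ by $\eta_0+i\pi\eta$, which increases $F$ by $\pi|\eta|^2$.

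As $r\to-\infty$ we have $|R|\simeq e^{-\pi x}/s$, so $F=xe^{-2\pi x}$ for $r<0$. Evaluating the Wronskian of $R$ and $\phi$ at $s=0$ and $s=\infty$ gives $|\eta|=Be^{-\pi x}$. Hence

$$\frac{2\sinh2\pi k}{\Gamma}=e^{2\pi k}+(b_\ell-1)e^{-2\pi x},$$

which is (9).

Now set $k=x$ and $y=e^{4\pi x}$. Equation (9) gives

$$N_\ell=\frac1{y+b_\ell-1},\qquad-\partial_kN_\ell=2\pi(N_\ell+yN_\ell^2)+N_\ell^2\,\partial_kb_\ell.\tag{10}$$

### 2.3 Bounds on $b_\ell$

We establish four bounds at $k=x$:

$$|\partial_kb_\ell|\le3x\,b_\ell\qquad(\ell\ge1),\tag{11}$$

$$b_\ell\ge\beta_\ell\,x^{-2\ell-1},\qquad\beta_\ell=\pi[(2\ell+1)!!\,c_\ell]^2,\qquad c_\ell=(2\ell)!/\ell!^2,\tag{12}$$

$$b_0\le\pi/x+4\sqrt6\,\pi/3,\tag{13}$$

$$b_1\ge\pi x^{-3}(43+155x^2-44x^4-92x^6)\qquad(1/5\le x\le3/4).\tag{14}$$

**Proof of (11).** Let $H\simeq e^{ixs}s^{-ix-1}$ solve (8). Put $W=\Delta(\phi'H-\phi H')$, so that $|W|=B$, and let $G=\phi H/W$ be the diagonal Green function. First-order perturbation theory gives $\partial_k\ln W=\int G\,\partial_kU\,ds$, and so

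$$\partial_k\ln b_\ell=4x\,{\rm Re}\int_0^\infty\frac{G\,ds}{1+s}.$$

Since $G=O(s^{-2})$, we may rotate the contour to $s=\sigma e^{i\alpha}$ with $\alpha=\pi/5$. The Green function $\psi$ with source at a point $s_0$ of this ray obeys

$$\int_0^\infty\left[\sigma(1+s)|\psi_\sigma|^2+e^{i\alpha}U|\psi|^2\right]d\sigma=\overline{G(s_0)}.$$

Multiply by $e^{-i\alpha/2}$ and take the real part. The term in $x^2$ contributes non-negatively, because $e^{i\alpha/2}s^3/(1+s)$ has argument in $[\pi/2,7\pi/10]$. Using $L\ge2$, we obtain

$$\cos(\alpha/2)\,E\le|G(s_0)|,\qquad E=\int_0^\infty\left[\sigma(1+\sigma)|\psi_\sigma|^2+2|\psi|^2\right]d\sigma .$$

The form $E$ has diagonal Green function $G_0=2P_1Q_1$, with Legendre functions of argument $2\sigma+1$. Cauchy–Schwarz gives $|G(s_0)|^2\le G_0E$, and hence $|G|\le G_0/\cos(\alpha/2)$.

Finally, $|1+s|\ge(1+\sigma)\cos(\alpha/2)$ and $\int_0^\infty G_0\,d\sigma/(1+\sigma)=\pi^2/6-1$. Thus

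$$|\partial_k\ln b_\ell|\le4x\,(\pi^2/6-1)\sec^2(\pi/10)<3x.$$

**Two classical tools** [11]. First, if $u_{\tau\tau}+Zu=0$, then for any function $\xi$ the quantity

$$I=\xi u_\tau^2-\xi_\tau uu_\tau+(\tfrac12\xi_{\tau\tau}+Z\xi)u^2\quad\text{obeys}\quad I_\tau=(\tfrac12\xi_{\tau\tau\tau}+2Z\xi_\tau+Z_\tau\xi)u^2.\tag{15}$$

Second, write $\phi=Pv$ with $P=P_\ell(2s+1)$. Then

$$(\Delta P^2v')'=-\frac{x^2s^3P^2}{s+1}\,v.\tag{16}$$

The Sonin function $v^2+(\Delta v')^2/(x^2s^4)$ starts at $1$ and decreases, because $s^4P^4$ increases. Hence $|v|\le1$, and integrating (16) gives

$$v'\ge-x^2q',\qquad v\ge1-x^2q,\qquad q'=\frac1{\Delta P^2}\int_0^s\frac{s^3P^2}{s+1}\,ds,\qquad q(0)=0.\tag{17}$$

**Proof of (12).** Put $\gamma=(\Delta P^2/c_\ell^2)^{1/(2\ell+2)}$. This is the geometric mean of the distances from $s$ to $2\ell+2$ points of $[-1,0]$. It is therefore concave and increasing, with $\gamma'\to1$. Define $\zeta(s)\in(0,\infty)$ by

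$$\zeta^{-2\ell-1}=(2\ell+1)\int_s^\infty\gamma^{-2\ell-2}\,ds .$$

Changing the integration variable from $s$ to $\gamma$ gives

$$(\gamma/\zeta)^{2\ell+1}=(2\ell+1)\int_1^\infty p^{-2\ell-2}\,\frac{ds}{d\gamma}\bigg|_{p\gamma}dp,$$

which increases to $1$. The function $\nu=(\gamma/\zeta)^{2\ell+2}s/(s+1)$ therefore also increases to $1$.

By (16), $u=c_\ell\zeta^{\ell+1}v$ satisfies $u_{\zeta\zeta}+(x^2\nu^2-L/\zeta^2)u=0$. Apply (15) with $\xi=(x\zeta)^2|h^{(1)}_\ell(x\zeta)|^2$, where $h^{(1)}_\ell$ is the spherical Hankel function. This $\xi$ is a polynomial in $(x\zeta)^{-2}$ with positive coefficients, and it would make $I$ constant if $\nu$ were $1$. Hence

$$I_\zeta=x^2\left[(\nu^2)_\zeta\,\xi-2(1-\nu^2)\xi_\zeta\right]u^2\ge0 .$$

At infinity $I\to B^2$. At the origin $\xi\simeq[(2\ell-1)!!]^2(x\zeta)^{-2\ell}$, so $I\to[(2\ell+1)!!\,c_\ell]^2x^{-2\ell}$. This proves (12).

For the remaining two bounds we apply (15) to $u=\phi$, with $\partial_\tau=\Delta\partial_s$ and $Z=x^2s^4-L\Delta$. If $\xi\simeq s^{-2}$ at infinity, then $I\to B^2$. A power $\xi=s^{-j}$ gives

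$$\frac{I'}{\phi^2}=s^{-j}\Big\{(4-2j)x^2s^3+L\big[(2j-2)s+2j-1\big]-\tfrac j2\big[(j-1)(j-2)s+(j-1)(2j-1)+j^2/s\big]\Big\}.\tag{18}$$

**Proof of (13).** For $\ell=0$ take $\xi=s^{-2}$. Then $I'=-(3s^{-2}+4s^{-3})\phi^2$, and $I=1+3/s+2/s^2+o(1)$ as $s\to0$. Therefore

$$B^2=1+\int_0^\infty(3s^{-2}+4s^{-3})(1-\phi^2)\,ds .$$

Put $\rho=s^2/(s+1)$, so that $3s^{-2}+4s^{-3}\le3\rho'/\rho^2$. From (17), $q'\le s^3/[3(s+1)^2]\le\rho\rho'/3$, and so $\phi\ge1-x^2\rho^2/6$. With $p=x\rho$,

$$B^2\le1+3x\left[\int_0^{\sqrt6}\Big(\frac13-\frac{p^2}{36}\Big)dp+\int_{\sqrt6}^\infty\frac{dp}{p^2}\right]=1+\frac{4\sqrt6}3\,x .$$

**Proof of (14).** For $\ell=1$ put $X=x^2$ and take $\xi=s^{-2}+(s^{-4}-s^{-5})/X$. Equation (18) gives

$$s^6I'/\phi^2=9s^4-4s^3+(62.5+40s-14s^2)/X .$$

This is positive for $s\ge3$ and $X\ge1/25$. Indeed, where the last bracket is negative the expression exceeds $7s^4-350s^2+1000s+1562$, and $7s^4-350s^2\ge-4375$. Thus $B^2\ge I(3)$, where

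$$XI(3)=\Big(\tfrac2{243}+\tfrac X9\Big)\phi_\tau^2+\Big(\tfrac{28}{243}+\tfrac{8X}9\Big)\phi\phi_\tau+\Big(\tfrac{94}{243}+\tfrac{2X}9+9X^2\Big)\phi^2 .$$

The integral in (17) is at most $4s^5/5+s^4/[3(s+1)]$. It follows that

$$q'\le\frac{s^3}{5(s+1)^2}+\frac{2s^3}{15(s+1)^2(2s+1)^2}\le\frac{s^3}{5(s+1)^2}+\frac1{200}.$$

Hence $q(3)<0.4$ and $q'(3)\le0.3425$. At $s=3$ we then have

$$\phi=7v\ge7(1-0.4X),\qquad\phi_\tau=24v+84v'\ge24(1-1.6X).$$

Both lower bounds are positive for $X\le9/16$. Substituting them and rounding each coefficient down gives

$$XB^2\ge43.05+155.17X-43.62X^2-91.65X^3+70.56X^4,$$

which implies (14).

### 2.4 The sign of $h(0)$

By (10), (11) and $b_\ell N_\ell\le1$, for $\ell\ge1$ we have

$$S_\ell\le(2\ell+1)\int_0^\infty\left[\frac{2\pi L}3(N_\ell+yN_\ell^2)+(L-2)xN_\ell\right]dx.\tag{19}$$

The integrand decreases as $b_\ell$ increases. Also, $N_\ell+yN_\ell^2\le1/(b_\ell-1)$ when $b_\ell>1$.

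For $\ell=1$, (19) reads $S_1\le4\pi\int(N_1+yN_1^2)\,dx$. If $b_1-1$ is replaced by a constant $\beta$, this has the antiderivative $-\beta^{-1}\ln(1+\beta/y)-(y+\beta)^{-1}$.

We split the integral into five ranges and use (12) and (14). On the first two ranges we use $1/(b_1-1)<1.001/b_1$, and on the last three we use the antiderivative.

| Range of $x$ | Lower bound | Contribution to $S_1$ is below |
|---|---|---|
| $[0,\,0.2]$ | $b_1\ge36\pi/x^3$ | $0.45\times10^{-4}$ |
| $[0.2,\,0.5]$ | $b_1\ge\pi(43+138x^2)/x^3$ | $9.30\times10^{-4}$ |
| $[0.5,\,0.6]$ | $b_1-1\ge1280$ | $7.84\times10^{-4}$ |
| $[0.6,\,0.75]$ | $b_1-1\ge740$ | $6.76\times10^{-4}$ |
| $[0.75,\,\infty)$ | $b_1\ge0$ | $1.62\times10^{-4}$ |

Thus $S_1<2.60\times10^{-3}$.

For $\ell\ge2$, split the integral at $x_\ell=0.3(\ell+1)$. Use (12) below this point and $b_\ell\ge0$ above it. Then

$$\frac{S_\ell}{1.001(2\ell+1)}\le\frac{x_\ell^{2\ell+2}}{\beta_\ell}\left[\frac{\pi\ell}3+\frac{(L-2)x_\ell}{2\ell+3}\right]+e^{-4\pi x_\ell}\left[\frac L3+(L-2)\frac{4\pi x_\ell+1}{16\pi^2}\right].$$

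With $\beta_2=90^2\pi$ and $\beta_3=2100^2\pi$, this gives $S_2<4.15\times10^{-4}$ and $S_3<2\times10^{-5}$.

For $\ell\ge3$, each step in $\ell$ multiplies $x_\ell^{2\ell+2}/\beta_\ell$ and $e^{-4\pi x_\ell}$ by less than $1/40$. It multiplies their coefficients, including the factor $2\ell+1$, by less than $3$. Hence $\sum_{\ell\ge3}S_\ell<2.3\times10^{-5}$, and

$$\sum_{\ell\ge1}S_\ell<3.04\times10^{-3}.\tag{20}$$

For $\ell=0$, put $z=4\pi x$. By (13),

$$-S_0\ge\frac1{8\pi^2}\int_0^\infty\frac{z\,dz}{D(z)},\qquad D=e^z+9.27+\frac{39.48}z .$$

Cauchy–Schwarz with the trial function $\psi=z^3e^{-7z/6}$ gives

$$\int\frac{z\,dz}D\ge\frac{(\int\psi\,dz)^2}{\int\psi^2D\,dz/z}=\frac{36(6/7)^8}{120(3/4)^6+1112.4\,(3/7)^6+947.52\,(3/7)^5}>\frac{10.48}{41.96}.$$

Therefore $-S_0>3.16\times10^{-3}$. Combining this with (7) and (20),

$$8\pi[g(0)-2f(0)]<-1.2\times10^{-4},\qquad\text{so}\qquad h(0)<0.\tag{21}$$

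The numerical values in Ref. [3] correspond to $-1.5\times10^{-3}$, which is consistent with this bound.

### 2.5 Rapid rotation and the uncharged end state

For any $Q$, Eq. (2) gives

$$\frac{d\ln\chi}{dt}=-\frac1{2\pi J}\sum_{\ell,m}\int_0^\infty(m-\mu\omega)N\,d\omega,\qquad\mu=a\,\frac{2M^2-Q^2}{M^2-Q^2}.\tag{22}$$

Let $M$ range over a compact subset of $(|Q|,\infty)$. We claim that $\dot\chi<0$ when $\chi$ is sufficiently close to $1$.

Only modes with $m<\mu\omega$ increase $\chi$. Since $r_+^2+a^2=2M^2-Q^2+2M\delta$, we have $\mu\Omega\le1-2M\kappa$. Every such mode therefore has

$$k/T>4\pi M\omega .$$

Those with $m<0$ also have $k=\omega+|m|\Omega$, and $\Omega$ is bounded away from zero.

As $\chi\to1$ the temperature vanishes, so the contribution of each of these modes tends to zero for $k\ne0$. The two thermal bounds and (A) supply an integrable and summable majorant. Their total contribution therefore tends to zero.

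On the other hand, the mode $\ell=m=1$ with $\Omega/4<\omega<\Omega/2$ has $m-\mu\omega\ge1/2$ and $N\ge|\Gamma_{11}|$. By (A), its contribution is bounded away from zero. This proves the claim.

For $Q=0$ we now know that $h<0$ on some interval $[0,a_1)$ and that $h>0$ on some interval $(a_2,1)$. The flow (5) is autonomous and one-dimensional, so $a_*$ is monotonic and stays in a compact subset of $(0,1)$. There $f$ is bounded below, and $M\to0$ in finite time. As $\ln M\to-\infty$, $a_*$ tends to a zero of $h$ in $[a_1,a_2]$. This proves (i).

### 2.6 The charged end state

Let $Q\neq0$. Measure lengths in units of $|Q|$ and time in units of $|Q|^3/n$. The line $J=0$ is invariant and the rates are smooth, so $J$ stays positive.

Suppose that $M$ remained above some $M_\infty>1$. By Sec. 2.5, $\chi$ would stay bounded away from $1$. The trajectory would then lie in a compact set on which $-\dot M$ has a positive lower bound, which is impossible. Hence

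$$\epsilon^2\equiv M^2-1=a^2+\delta^2\to0 .$$

In this limit $\kappa\simeq\delta$ and $\Omega\simeq a\simeq J$, so (B) applies. It gives

$$\Gamma_{00}=4\omega^2,\qquad\Gamma_{1m}=\tfrac49\,\omega^3k(\kappa^2+k^2),$$

and each further step in $\ell$ costs a factor $\epsilon^4$.

The torque comes from $\ell=1$, $m=\pm1$. Separating the spontaneous part of the emission from the thermal part, it is

$$\frac2{9\pi}\left[\int_{-\infty}^\infty\frac{(k+\Omega)^3|k|(\kappa^2+k^2)}{e^{2\pi|k|/\kappa}-1}\,dk+\int_0^\Omega(\Omega-k)^3k(\kappa^2+k^2)\,dk\right].$$

The integrals $\int_0^\infty p^jdp/(e^{2\pi p}-1)$ equal $1/24$, $1/240$ and $1/504$ for $j=1,3,5$. We obtain

$$-\dot J\simeq\frac{a\,(31\delta^6+77\delta^4a^2+42\delta^2a^4+6a^6)}{3780\pi},\qquad-\dot M\simeq\frac{\delta^4}{120\pi}+\Pi.\tag{23}$$

Here $\simeq$ means equality up to a factor tending to $1$. The power $\Pi$ in the modes with $\ell\ge1$ is positive and $O(\epsilon^8)$. When $\delta/a\to0$,

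$$\Pi\simeq\frac2{9\pi}\int_0^a\omega^4(a-\omega)^3\,d\omega=\frac{a^8}{1260\pi}.$$

Let $c$ and $C$ denote positive constants. By (23), $|d\epsilon^2/dt|\le C\epsilon^4$. The evolution therefore lasts forever, with $\epsilon^2\ge c/(1+t)$ and $\int\epsilon^2dt=\infty$. Since $\delta^2=\epsilon^2(1-\chi^2)$,

$$\frac{d\ln\chi}{dt}=\frac{\dot J}J-\Big(\frac1M+\frac M{\epsilon^2}\Big)\dot M\ \ge\ \epsilon^2\left[c(1-\chi^2)^2-C\epsilon^4\right].\tag{24}$$

Fix any $\chi_1<1$. At late times the right side exceeds a positive multiple of $\epsilon^2$ whenever $\chi\le\chi_1$. So $\chi$ must pass $\chi_1$ and cannot return. Thus $\chi\to1$.

It follows that $\delta/a\to0$, and (23) reduces to $\dot J\simeq-J^7/630\pi$. Hence $J^{-6}\simeq t/105\pi$, which is the first law in (1).

For the second law, differentiate $\delta^2=M^2-1-J^2/M^2$ and put $w=\delta^2/J^4$. Using (23),

$$\frac1{J^4}\frac{dw}{dt}=\frac{1+o(1)}{630\pi}-\frac{1+o(1)}{60\pi}\,w^2+O(J^2)\,w .$$

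For any fixed interval around $\sqrt{2/21}$, the right side is eventually bounded away from zero outside the interval, and points towards it. Since $\int J^4dt$ diverges, $w\to\sqrt{2/21}$. Therefore

$$1-\chi\simeq\frac{\delta^2}{2a^2}\simeq\frac{a_*^2}{\sqrt{42}},$$

which completes the proof of (ii). In the final state the s-wave and the superradiant p-wave each carry half of the power.

A weakly charged hole follows the Kerr evolution while $M\gg|Q|$. For it, $\chi\approx0.555$ is only an intermediate stage.

The semiclassical equations themselves require $T\gg|Q|^{-3}$ in Planck units [7]. On the trajectory (1), $T\simeq(2/21)^{1/4}a_*^2/(2\pi|Q|)$, so they hold until $1-\chi$ is of order $Q^{-2}$. Beyond that point the corrections of Ref. [8] apply. Holding $Q$ fixed is appropriate when the emission of charged particles is exponentially suppressed [7].

### 2.7 Higher spin fields

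Finally, keep at least one scalar and add finitely many neutral fields whose emission has the Hawking form and satisfies (A). Suppose that, as $\epsilon\to0$, they carry

$$\text{power }O(\epsilon^4)\qquad\text{and}\qquad\text{torque }o(a\epsilon^2).\tag{25}$$

The argument of Sec. 2.5 applies to bosons and fermions alike, so again $\epsilon\to0$ and $\int\epsilon^2dt=\infty$. In (24) the extra power only increases $\chi$, and the extra torque replaces $C\epsilon^4$ by $o(1)$. Hence $\chi\to1$, which proves (iii). If the extra power and torque are $o(\epsilon^8)$ and $o(a\epsilon^6)$, the laws (1) are unchanged as well.

For massless neutrinos, Page's low-frequency formula [9] gives $\Gamma=O(\omega^2(\kappa^2+k^2))$. The power is then $O(\epsilon^6)$ and the torque is $O(a\epsilon^4)$, so (25) holds.

For photons and gravitons the power at $a=0$ scales as $\epsilon^{10}$ [7], and the corresponding torque is expected to scale as $a\epsilon^8$. Both lie six powers of $\epsilon$ inside (25). Their coupled perturbations have not been separated on the Kerr–Newman background, so for these two fields (25) is an assumption. Granted it, a single massless scalar alongside photons, gravitons and three neutrinos drives every rotating charged hole to the largest spin its mass allows.
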